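# Global stability of multiclass queueing networks with any number of stations: a converse to the fluid criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open multiclass queueing networks under the class of all nonidling policies, which may depend on the history. The number of stations is arbitrary. Interarrival and service times have bounded mean residual life, and a mild reachability condition is imposed, which holds whenever service times are unbounded. First, we prove that every solution of the nonidling fluid model is a fluid limit of the network under suitable nonpreemptive policies. Second, we show that if the fluid model is not weakly stable, then some nonidling policy makes the queue grow linearly almost surely. Gamarnik and Hasenbein proved this for two stations and left the general case open. Third, for exponential networks we use occupation measures to make the destabilizing policy stationary. When routing is acyclic, we deduce that the stochastic and fluid global stability regions differ by a Lebesgue-null set. Two examples illustrate the results.

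*Key words:* multiclass queueing network, fluid model, global stability, occupation measure, nonidling policy.

## 1. Introduction

A multiclass queueing network can be unstable although every station has nominal load below one [12, 16]. The main tool for deciding stability is the fluid model, and the literature on it falls roughly into four groups.

1. Stability of the fluid model implies positive recurrence [5, 16, 18], and weak stability implies rate stability [4].
2. Partial converses hold when all fluid limits or solutions from suitable initial states are unstable [6, 14].
3. For a fixed discipline, one unstable fluid solution does not suffice [2, 8].
4. *Global* stability, that is, stability under all nonidling policies, is characterized for two-station fluid networks in [1, 9]. It is more complicated with three stations [7].

A survey is given in [3].

For global stability one may hope for an exact converse, because the policy can be chosen to imitate a given fluid solution. Gamarnik and Hasenbein [10] proved such a converse for two stations: if the fluid model is not weakly stable, then the network is not rate stable under some nonidling policy. They replace a fluid solution by one in which the set of empty stations changes only finitely often, and follow it on a geometric sequence of scales. They left the case of more stations open, and we know of no later solution. With three stations such a finite replacement need not exist (Example 4.1). Tracking policies that are allowed to idle, as in [13], do not address the question.

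This paper proves the converse for any number of stations. One step of the proof resembles the method of Guo and Song [11] for continuous-time Markov decision processes. There, the occupation measure of a history-dependent policy solves a linear balance equation, and every suitable solution of that equation is produced by a stationary policy [11, Theorem 3.5]. Thus only total occupation times matter, and the order of the actions can be forgotten. In a network, the occupation times are the service times given to the classes, and the balance equation is the fluid equation.

First, we replace long stretches of a fluid solution by a fixed service rule with the same occupation times. Nonidling is not a linear constraint, and two further observations are needed to respect it. One is that surplus jobs do no harm if we ask only for lower bounds on the queues. The other is that a solution in which some queues emerge from zero contains an expanding cycle, which the network can start from a random fluctuation. An induction on the number of idling stations then shows that every fluid solution is a fluid limit (Theorem 3.2).

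Second, we construct a nonpreemptive policy with almost sure linear growth (Theorem 3.3). Hence global rate stability is equivalent to weak stability of the fluid model, and depends on the distributions only through their means (Corollary 3.4).

Third, for exponential networks we apply the occupation measure argument of [11] without discounting and obtain stationary destabilizing policies (Theorem 3.5). For acyclic routing we also show that weak stability and stability coincide for almost all service rates (Theorem 3.6). This identifies the region of global positive recurrence up to a null set (Corollary 3.7).

Section 2 describes the model, Section 3 states the results, and Section 4 contains the examples. All proofs are in Section 5.

## 2. The model

*Notation.* Inequalities between vectors are coordinatewise, $|x|$ is the $\ell^1$ norm, $\mathbf 1$ is the vector of ones, and $\operatorname{supp}x=\{k:x_k>0\}$.

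There are $J$ single-server stations and $K$ classes. The classes are partitioned into nonempty sets $C_1,\dots,C_J$, and station $j$ serves those in $C_j$. Class $k$ has exogenous renewal arrivals of rate $\lambda_k\ge0$ and i.i.d. service times of mean $m_k=1/\mu_k$. After service, a class $k$ job joins class $l$ with probability $P_{kl}$, and otherwise leaves. All these variables are independent, and interarrival and service times are strictly positive.

We assume that $P$ has spectral radius less than one and that $\alpha:=(I-P^\top)^{-1}\lambda$ has positive entries. Put $R:=(I-P^\top)\operatorname{diag}(\mu)$. Its inverse is nonnegative.

Jobs of the same class are served in order of arrival. Let $Q_k(t)$ be the number of class $k$ jobs and $T_k(t)$ the service time given to class $k$ during $[0,t]$. Then

$$Q_k(t)=Q_k(0)+E_k(t)+\sum_l\Phi_{lk}\big(S_l(T_l(t))\big)-S_k(T_k(t)).\tag{2.1}$$

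Here $E_k$ counts exogenous arrivals, $S_k(t)$ counts completions in $t$ units of service, and $\Phi_{lk}(i)$ counts those of the first $i$ class $l$ completions that are routed to $k$.

A *policy* uses the observed past to divide the effort of each server among its nonempty classes. All policies in this paper are *nonidling*: a server works at full rate whenever its station is nonempty. A policy is *nonpreemptive* if each server works on one job at a time and completes it.

A *state* consists of $Q$, the elapsed interarrival times, and the class and elapsed service time of the job in service, if any, at each station. Unexpired times have the corresponding conditional laws.

**Definition 2.1.** A *fluid solution* on an interval is a continuous pair $(\bar Q,\bar T)$ with $\bar Q\ge0$ such that:

1. $\bar Q(t)-\bar Q(s)=\lambda(t-s)-R(\bar T(t)-\bar T(s))$ for all $s,t$;
2. the functions $\bar T_k$ and $\bar Y_j(t):=t-\sum_{k\in C_j}\bar T_k(t)$ are nondecreasing;
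3. $\bar Y_j$ is constant on every interval on which $\sum_{k\in C_j}\bar Q_k>0$.

We take $\bar T(0)=0$ when the interval starts at $0$. The fluid model is *weakly stable* if $\bar Q(0)=0$ implies $\bar Q\equiv0$. It is *stable* if, for some $t^*$, $|\bar Q(0)|\le1$ implies $\bar Q(t)=0$ for all $t\ge t^*$.

Fluid solutions are uniformly Lipschitz and can be extended to $[0,\infty)$. They are preserved by shifts, concatenation, the scaling $\theta(\bar Q,\bar T)(\cdot/\theta)$, and locally uniform limits, also when $m$ varies.

The network is *globally rate stable* if $Q(t)/t\to0$ almost surely for every policy and initial state. We use two known facts.

- **(F1)** Weak stability of the fluid model implies global rate stability [4].
- **(F2)** Suppose that all distributions are exponential and the fluid model is stable. Then, under every policy that depends only on the current $Q$, the empty state is reached in finite mean time from every state [5].

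**Assumption A.** Each interarrival or service time $\xi$ satisfies $\sup_sE[\xi-s\mid\xi>s]<\infty$, the supremum being over $s\ge0$ with $P(\xi>s)>0$.

**Assumption B.** For every $M$ there are $\tau_0,p_0>0$ and a nonpreemptive policy such that $P(Q(\tau_0)\ge M\mathbf 1)\ge p_0$ from every initial state.

**Remark 2.2.** Assumption B only concerns an event of positive probability, and $p_0$ may be very small. Both assumptions hold for exponential, gamma and phase-type distributions, by Lemma 3.1. They are not identical to the hypotheses of [10], and we make no claim for networks that violate Assumption B.

## 3. Main results

### 3.1. Realization of fluid solutions

**Lemma 3.1.** *Under Assumption A, Assumption B holds if every service time distribution has unbounded support.*

It is classical that fluid limits are fluid solutions [4, 5]. Our first theorem is the reverse inclusion.

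**Theorem 3.2.** *Suppose that Assumptions A and B hold. Let $(\bar Q,\bar T)$ be a fluid solution on $[0,\tau]$, and take any initial states with $Q^n(0)/n\to\bar Q(0)$. Then there are nonpreemptive policies under which*

$$\sup_{t\le\tau}\Big(|Q^n(nt)/n-\bar Q(t)|+|T^n(nt)/n-\bar T(t)|\Big)\to0\quad\text{in probability.}$$

### 3.2. Instability

**Theorem 3.3.** *Suppose that Assumptions A and B hold and that the fluid model is not weakly stable. Then there are a nonpreemptive policy, a constant $c>0$ and a random time $W$ such that, from every initial state, almost surely*

$$|Q(t)|\ge c\,(t-W)\qquad\text{for all }t\ge0.$$

*Every moment of $W$ is bounded uniformly in the initial state.*

Together with (F1), this answers the question left open in [10].

**Corollary 3.4.** *Under Assumptions A and B, a network with any number of stations is globally rate stable if and only if its fluid model is weakly stable.*

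### 3.3. Stationary policies and positive recurrence

When all distributions are exponential, the network is a continuous-time Markov decision process on $\mathbb Z_+^K$. An action selects one nonempty class at each nonempty station, and we write $q(x'|x,a)$ for the transition rates. A randomized stationary policy $\phi(a|x)$ shares the servers in proportions that depend only on $x$. Stationary policies may preempt.

**Theorem 3.5.** *Suppose that all distributions are exponential and that the fluid model is not weakly stable.*

*(a) Under some randomized stationary policy, the total time $\theta_r$ spent in $\{|Q|\le r\}$ satisfies $E_x\theta_r\le C_x(1+r)$ for all $x$ and $r$. In particular, $\limsup_t|Q(t)|/t>0$ almost surely.*

*(b) Under some deterministic stationary policy, every state is transient.*

We call the routing *acyclic* if the classes can be numbered so that $P_{lk}>0$ implies $l<k$. This covers all networks with fixed routes, including re-entrant lines, since stations may be revisited. With such a numbering, put $m_k(r):=e^{kr}m_k$.

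**Theorem 3.6.** *Fix $\lambda$ and an acyclic routing matrix $P$.*

*(a) If the fluid model is weakly stable at $m(r)$ for some $r>0$, then it is stable at $m$.*

*(b) The set of $m$ at which it is stable is open. The set of $m$ at which it is weakly stable but not stable is Lebesgue-null.*

**Corollary 3.7.** *Fix $\lambda$ and an acyclic $P$, and let all distributions be exponential. Let $\mathcal S$ be the set of $m$ for which, under every deterministic stationary policy, the empty state is reached in finite mean time from every state. Then the fluid stability region is the interior of $\mathcal S$, and it differs from $\mathcal S$ by a null set.*

**Remark 3.8.** We do not decide whether global positive recurrence can hold at a point where the fluid model is weakly stable but not stable. Corollary 3.4 has no exceptional set and needs no restriction on the routing.

## 4. Examples

**Example 4.1.** Consider the Lu–Kumar line [12], with route $1\to2\to3\to4$, $C_1=\{1,4\}$, $C_2=\{2,3\}$, $\lambda_1=1$ and $m=(\frac16,\frac23,\frac16,\frac23)$. Both nominal loads equal $5/6$. Giving priority to classes 2 and 4 produces a fluid solution that moves

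$$(1,0,0,0)\to(0,0,3,0)\to(2,0,0,0)$$

in two steps of length 2. Place copies scaled by $2^i$ on the intervals $[2^{i+2},2^{i+3}]$, $i\in\mathbb Z$. The result is a solution that leaves the origin.

No solution can leave the origin with finitely many changes in the set of empty stations. Indeed, $\bar Q(0)=0$ gives $\bar T(t)\le R^{-1}\lambda t$, so each server works for at most $5t/6$ during $[0,t]$. Hence no station is nonempty throughout an interval $(0,t)$.

Now add a third station with its own arrivals and a large initial queue. On a bounded interval we obtain a solution that stays away from the origin, and whose end points cannot be joined with finitely many changes. Theorem 3.2 nevertheless realizes it.

**Example 4.2.** Dai, Hasenbein and Vande Vate [7] found a three-station re-entrant line and vectors $\tilde m\le m$ such that the fluid model is stable at $m$ but not at $\tilde m$. By Theorem 3.6, for small $r>0$ it is stable at $m(r)$ and not weakly stable at $\tilde m(r)\le m(r)$.

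Hence the exponential network with means $m(r)$ is positive recurrent under every stationary policy, by (F2). With the shorter means $\tilde m(r)$ it is transient under some deterministic stationary policy, by Theorem 3.5. So the nonmonotonicity found in [7] is also a property of the stochastic network.

## 5. Proofs of the main results

Let $n$ be a large real parameter. A family of events holds *with overwhelming probability* (w.o.p.) if, for every $p$, the complements have probability $O(n^{-p})$, uniformly over the initial states under consideration.

Until the proof of Theorem 3.5, all policies that we construct are nonpreemptive. We switch policies only at stopping times with countably many values, and jobs in service are then completed. Given the past, the remaining primitives at such a time are distributed as in a network started from the current state. Statements that hold w.o.p. can therefore be chained.

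Let $\mathcal G(n,\tau,\delta)$ be the event that, for all $t\le n\tau$ and all $k,l$,

$$|E_k(t)-\lambda_kt|,\quad|S_k(t)-\mu_kt|,\quad|\Phi_{lk}(S_l(t))-P_{lk}\mu_lt|\ \le\ \delta n.$$

If $b$ bounds the mean residual life of $\xi$, then $P(\xi>s+2b\mid\xi>s)\le\frac12$. So under Assumption A all residual times have uniformly exponential tails. Chernoff bounds on a finite grid, together with monotonicity, show that $\mathcal G(n,\tau,\delta)$ holds w.o.p. for fixed $\tau$ and $\delta>0$.

On this event, under any policy and for $s\le t\le n\tau$, equation (2.1) gives

$$\big|Q_k(t)-Q_k(0)-\lambda_kt+(RT(t))_k\big|\le(K+2)\delta n,\tag{5.1}$$

$$Q_k(t)\ge Q_k(s)-\mu_k(t-s)-2\delta n.\tag{5.2}$$

Moreover, the part of any service that lies in $[0,n\tau]$ has length at most $v:=2\delta n\max_km_k$.

**Definition 5.1.** A *plan* is a triple $(x,\tau,U)$ with $x,U\in\mathbb R_+^K$ and $\sum_{k\in C_j}U_k\le\tau$ for all $j$, whose *end point* $y:=x+\lambda\tau-RU$ is nonnegative.

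The plan is *elementary* if, for each station $j$, either $\sum_{k\in C_j}U_k=\tau$ or $y_k=0$ for all $k\in C_j$.

It is *attainable* if for every $\varepsilon>0$ there are policies $\pi_n$ such that, from all states with $Q(0)\ge nx$, w.o.p.

$$Q(n\tau)\ge n(y-\varepsilon\mathbf 1),\qquad T(n\tau)\ge n(U-\varepsilon\mathbf 1).\tag{5.3}$$

The *plan of a fluid solution on $[s,t]$* is $(\bar Q(s),\,t-s,\,\bar T(t)-\bar T(s))$.

No upper bound is placed on $Q(0)$ in this definition. Plans with $\tau=0$ are trivially attainable.

The first lemma realizes an elementary plan by a fixed rule with the prescribed occupation times. The rule is a variant of deficit-based fair queueing [17].

**Lemma 5.2.** *Let $(x,\tau,U)$ be elementary, with $\tau>0$. There are a policy and a constant $C=C(K,P,\mu)$ such that (5.3) holds with $\varepsilon=C\delta$ on $\mathcal G(n,\tau,\delta)$ whenever $Q(0)\ge nx$. In particular, under Assumption A, elementary plans are attainable.*

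*Proof.* Put $u=U/\tau$. Define the deficit of class $k$ by $\Delta_k(t)=0$ if $Q_k(t)=0$, and otherwise by

$$\Delta_k(t)=\sup\{u_k(t-s)-T_k(t)+T_k(s):\ 0\le s\le t,\ Q_k>0\text{ on }[s,t]\}.$$

A free server starts the first job of a nonempty class with the largest deficit, ties being broken by index.

We claim that $\sum_{k\in C_j}\Delta_k\le(K+1)v$ on $[0,n\tau]$. The sum is zero while the station is empty, and it is at most $v$ during a service in progress at time 0. Suppose that a service of class $k$ starts at time $s$. Up to its completion,

$$\Delta_k(t)\le\big(\Delta_k(s)-(1-u_k)(t-s)\big)^+,\qquad\Delta_l(t)\le\Delta_l(s)+u_l(t-s)\quad(l\in C_j,\ l\ne k).$$

If $\Delta_k(s)\ge v$, the sum does not exceed its value at $s$, because $\sum_{l\in C_j}u_l\le1$. If $\Delta_k(s)<v$, then all deficits at the station are below $v$ at time $s$, and the sum stays below $(K+1)v$. Induction over the services proves the claim.

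Let $\ell_k=\max_{t\le n\tau}(u_kt-T_k(t))\ge0$. The vector $nx+(\lambda-Ru)s$ is nonnegative for $s\le n\tau$, being a convex combination of $nx$ and $ny$. Hence, at any time $s\le n\tau$ with $Q_k(s)=0$, (5.1) yields

$$\mu_k(u_ks-T_k(s))\le\sum_lP_{lk}\mu_l\ell_l+(K+2)\delta n.$$

This also holds at $s=0$, and by continuity at limits of such times. During any period in which class $k$ is nonempty, $u_kt-T_k(t)$ increases by at most $(K+1)v$, by the claim. Therefore

$$\mu_k\ell_k\le\sum_lP_{lk}\mu_l\ell_l+(K+2)\delta n+\mu_k(K+1)v.$$

Since $(I-P^\top)^{-1}\ge0$, we get $\ell_k\le C_1\delta n$ for all $k$. This is the second inequality in (5.3).

If $k\in C_j$ and $\sum_{l\in C_j}U_l=\tau$, then

$$T_k(n\tau)\le n\tau-\sum_{l\in C_j\setminus\{k\}}T_l(n\tau)\le nU_k+KC_1\delta n.$$

Inserting this and the lower bounds on $T$ into (5.1) gives $Q_k(n\tau)\ge ny_k-C\delta n$. At all other stations $y_k=0$, and there is nothing to prove. ∎

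*Proof of Lemma 3.1.* For $\epsilon\in(0,1)$ let $d=\epsilon\sum_{i\ge0}2^{-i}(P^\top)^i\lambda$. Its entries are positive, and $d=\epsilon\lambda+\frac12P^\top d$. Hence

$$y:=\lambda+P^\top d-d=(1-\epsilon)\lambda+\tfrac12P^\top d$$

also has positive entries. Choose $\epsilon$ so that $\rho_j:=\sum_{k\in C_j}d_km_k\le1$ for all $j$, and put $m'_k=m_k/\rho_j\ge m_k$ for $k\in C_j$. For the means $m'$, the triple $(0,1,(d_km'_k)_k)$ is an elementary plan with end point $y$.

Mix each service time law with its conditional law above a high level. This gives laws with means $m'_k$ whose densities with respect to the original laws are bounded by some $H\ge1$. Use these laws for all services not yet begun.

Let $\mathcal G'$ be the event $\mathcal G(n,1,\delta)$ for the rates $1/m'_k$. For small $\delta$ and a fixed large $n$, it has probability at least $\frac12$ under the new laws, from every state. By the pathwise statement of Lemma 5.2, it implies $Q(n)\ge ny/2\ge M\mathbf 1$ under the policy of that lemma.

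The event $\mathcal G'$ involves only the first $N$ service times of each class, for some deterministic $N$. Its probability under the original laws is therefore at least $H^{-KN}/2$. ∎

From now on, Assumptions A and B are in force.

**Lemma 5.3.** *(a) Let $(x,\tau,U)$ be attainable, with end point $y$, and let $0<\beta<1$. There are policies such that, from all states with $Q(0)\ge(1-\beta)nx$, w.o.p.*

$$Q(t)\ge n(y-C\beta\mathbf 1),\quad T(t)\ge n(U-C\beta\mathbf 1)\qquad\text{for }(1-\beta)n\tau\le t\le n(\tau+\beta).$$

*The constant $C$ depends only on $\mu$ and on upper bounds for $\tau$ and $|y|$.*

*(b) Let $(x^{i-1},\tau_i,U^i)$, $1\le i\le r$, be attainable plans with end points $x^i$. For every $\varepsilon>0$ there are $\beta>0$ and policies with the following property. From all states with $Q(0)\ge(1-\beta)nx^0$, w.o.p., at each time $n(\tau_1+\dots+\tau_i)$,*

$$Q\ge n(x^i-\varepsilon\mathbf 1),\qquad T\ge n(U^1+\dots+U^i-\varepsilon\mathbf 1).$$

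*In particular, a concatenation of attainable plans is attainable.*

*Proof.* (a) Use the policy for the scale $(1-\beta)n$ and the accuracy $\beta$ until time $(1-\beta)n\tau$, and any policy afterwards. At most $\beta n(\tau+1)$ time units remain. Apply (5.2) with $\delta=\beta$, and the monotonicity of $T$.

(b) Take $C$ valid in (a) for all $r$ plans. Choose $\beta_r,\dots,\beta_1\in(0,1)$, in this order, so that $C\beta_i\le\varepsilon/r$ and, for $i<r$,

$$C\beta_i\le\beta_{i+1}x^i_k\qquad\text{for all }k\in\operatorname{supp}x^i.$$

Since $Q\ge0$, the inequality $Q\ge n(x^i-C\beta_i\mathbf 1)$ implies $Q\ge(1-\beta_{i+1})nx^i$. So (a) can be applied to the plans one after another, with $\beta=\beta_1$. ∎

We next describe how an expanding cycle is started from a fluctuation. Restarting on geometric scales is also used in [10]. Here the cycle may involve only some of the classes, while others act as a reserve.

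Let $\tau>0$, and let $x$ have support $A\cup B$, where $A\neq\emptyset$ and $A\cap B=\emptyset$. Suppose that we are given policies $\pi_n$ and events $G_n$, determined by the evolution on $[0,n\tau]$, such that

$$\begin{gathered}G_n\text{ holds w.o.p. under }\pi_n\text{ from all states with }Q(0)\ge nx,\\ G_n\text{ implies }Q_k(n\tau)\ge2nx_k\text{ for all }k\in A.\end{gathered}\tag{5.4}$$

Let $\psi(n)$ be the supremum of $P(G_n^c)$ over these states. Fix $i_0$ with $\sum_{i\ge i_0}\psi(2^i)\le\frac12$, and take $\tau_0,p_0$ from Assumption B with $M=2^{i_0}|x|$.

The *growth procedure* is a sequence of attempts.

- An attempt starts by running the policy of Assumption B for time $\tau_0$. If then $Q\ge M\mathbf 1$, it reaches *level* $i_0$. Otherwise it fails.
- At level $i$ we have $Q_k\ge2^ix_k$ for all $k\in A$. If $Q_k<2^ix_k$ for some $k\in B$, the procedure *halts*.
- Otherwise it runs $\pi_{2^i}$ for time $2^i\tau$. If $G_{2^i}$ occurs, it reaches level $i+1$. If not, the attempt fails.

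A new attempt starts after each failure.

**Lemma 5.4.** *Almost surely there is a last attempt. The time $W$ at which it reaches level $i_0$ has all moments bounded uniformly in the initial state. Unless it halts earlier, this attempt reaches level $i$ at time $W+(2^i-2^{i_0})\tau$.*

*Proof.* Given the past, each attempt never fails with probability at least $p_0/2$. Let $D_r$ be the duration of attempt $r$ if it is made and fails, and zero otherwise. A failure in the run from level $i$ has conditional probability at most $\psi(2^i)$, and the attempt then lasts at most $\tau_0+2^{i+1}\tau$. So for $p\ge1$,

$$ED_r^p\le(1-p_0/2)^{r-1}\Big(\tau_0^p+\sum_{i\ge i_0}\psi(2^i)(\tau_0+2^{i+1}\tau)^p\Big).$$

The series converges by (5.4). Since $W=\tau_0+\sum_rD_r$, Minkowski's inequality gives the moment bounds. The last assertion follows from the construction. ∎

The following lemma replaces the finite decomposition of [10].

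**Lemma 5.5.** *Let $(\bar Q,\bar T)$ be a fluid solution on $[0,b]$, $b>0$, whose plans on all closed subintervals of $(0,b]$ are attainable. Then its plan on $[0,b]$ is attainable.*

*Proof.* Put $x=\bar Q(0)$ and $B=\operatorname{supp}x$. There are only finitely many possible supports. So we can choose $s_i\downarrow0$ in $(0,b)$ and a set $A$ disjoint from $B$ such that $\operatorname{supp}\bar Q(s_i)=A\cup B$ for all $i$.

Fix $\beta\in(0,1)$. We shall find $s=s_i\le\beta$, policies, and stopping times $\sigma$ such that, from all states with $Q(0)\ge nx$, w.o.p.

$$\sigma\le\beta nb,\qquad Q(\sigma)\ge(1-\beta)n\bar Q(s).\tag{5.5}$$

This suffices. From time $\sigma$ on, use Lemma 5.3(a) for the plan on $[s,b]$. The remaining time $nb-\sigma$ lies between $(1-\beta)n(b-s)$ and $n(b-s+\beta)$. Since $\bar T(s)\le\beta\mathbf 1$, we obtain (5.3) for the plan on $[0,b]$ with $\varepsilon=(C+1)\beta$, where $C$ does not depend on $\beta$.

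For all large $i$,

$$s_i\le\beta,\qquad(1-\beta)\bar Q_k(s_i)\le(1-\beta/2)x_k\quad(k\in B).\tag{5.6}$$

If $A=\emptyset$, then (5.5) holds with $\sigma=0$.

Suppose that $A\ne\emptyset$. For $k\in A$ we have $\bar Q_k(s_i)\to0$ and $\bar Q_k(s_1)>0$. So there is $i'$ with $\bar Q_k(s_1)\ge4\bar Q_k(s_{i'})$ for all $k\in A$. Put $x^\circ=\bar Q(s_{i'})$ and $\tau^\circ=s_1-s_{i'}$. The plan on $[s_{i'},s_1]$ is attainable. Taking $\varepsilon=\min_{k\in A}x^\circ_k$ in (5.3) gives (5.4) for $x^\circ$ and $\tau^\circ$. We run the corresponding growth procedure.

Put $h=1+2\tau^\circ$ and $\gamma=\max_{k\in A}\bar Q_k(s_i)/x_k^\circ$, which is positive and tends to zero as $i\to\infty$. Fix $s=s_i$ with $i$ so large that (5.6) holds and

$$\gamma h\le\beta b,\qquad\gamma(\mu_kh+2)\le\beta x_k/2,\qquad2\gamma x^\circ_k\le x_k/2\qquad(k\in B).$$

Let $i_n$ be the least integer with $2^{i_n}\ge\gamma n$. For large $n$ we have $i_n>i_0$. Let $\sigma$ be the first time at which the procedure reaches level $i_n$ or halts. By Lemma 5.4 and Markov's inequality, $W\le\gamma n$ w.o.p., and then

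$$\sigma\le W+2^{i_n}\tau^\circ\le\gamma hn\le\beta nb.$$

On $\mathcal G(n,b,\gamma)$, (5.2) gives, for $t\le\gamma hn$ and $k\in B$,

$$Q_k(t)\ge(1-\beta/2)nx_k\ge nx_k/2\ge2^{i_n}x^\circ_k.$$

So w.o.p. the procedure does not halt before reaching level $i_n$. At time $\sigma$ we then have $Q_k\ge2^{i_n}x_k^\circ\ge n\bar Q_k(s)$ for $k\in A$. For $k\in B$, the last display and (5.6) give $Q_k\ge(1-\beta)n\bar Q_k(s)$. This proves (5.5). ∎

**Proposition 5.6.** *Let $(\bar Q,\bar T)$ be a fluid solution on $[0,\tau]$, and let $\varepsilon>0$. There are $\beta>0$ and policies such that, from all states with $Q(0)\ge(1-\beta)n\bar Q(0)$, w.o.p.*

$$Q(nt)\ge n(\bar Q(t)-\varepsilon\mathbf 1),\qquad T(nt)\ge n(\bar T(t)-\varepsilon\mathbf 1)\qquad\text{for all }t\le\tau.\tag{5.7}$$

*Proof.* We first show that the plan of any fluid solution on any interval $[s,t]$ is attainable. Let $\mathcal J=\{j:\bar Y_j(t)>\bar Y_j(s)\}$ be the set of stations that idle on $[s,t]$. We use induction on the size of $\mathcal J$. If $\mathcal J=\emptyset$, the plan is elementary, and Lemma 5.2 applies.

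Let $\mathcal J\ne\emptyset$, and let $Z$ be the closed set of times in $[s,t]$ at which all stations of $\mathcal J$ are empty. Consider a closed subinterval disjoint from $Z$. By compactness it splits into finitely many closed intervals, on each of which some station of $\mathcal J$ is nonempty throughout. On each piece the idling stations form a proper subset of $\mathcal J$. By the induction hypothesis and Lemma 5.3(b), the plan on the subinterval is attainable. This settles the case $Z=\emptyset$.

If $Z\ne\emptyset$, let $z=\max Z$. The plan on $[s,z]$ is elementary, because the stations of $\mathcal J$ are empty at time $z$ and the others do not idle. If $z<t$, all closed subintervals of $(z,t]$ are disjoint from $Z$, so the plan on $[z,t]$ is attainable by Lemma 5.5. Lemma 5.3(b) completes the induction.

Now divide $[0,\tau]$ into short intervals and apply Lemma 5.3(b) to their plans. This gives (5.7), with $\varepsilon/2$ in place of $\varepsilon$, at the division points. If the mesh is small enough, (5.7) follows at all other times from (5.2), the monotonicity of $T$, and the Lipschitz continuity of $(\bar Q,\bar T)$. ∎

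*Proof of Theorem 3.2.* Fix $\varepsilon>0$. For large $n$, the initial states satisfy the hypothesis of Proposition 5.6. Put $\Xi(t)=T^n(nt)/n-\bar T(t)$. By (5.1), with probability tending to one,

$$\big|Q^n(nt)/n-\bar Q(t)+R\,\Xi(t)\big|\le\varepsilon\qquad\text{for all }t\le\tau.$$

Together with (5.7), this gives $R\,\Xi\le2\varepsilon\mathbf 1$ and $\Xi\ge-\varepsilon\mathbf 1$. Since $R^{-1}\ge0$, we obtain $|\Xi|\le C\varepsilon$, and then $|Q^n(nt)/n-\bar Q(t)|\le C'\varepsilon$. The constants depend only on $R$. Letting $\varepsilon$ decrease slowly with $n$ proves the theorem. ∎

*Proof of Theorem 3.3.* Take a fluid solution that leaves the origin. After a shift to its last zero before a time at which it is nonzero, we have $\bar Q(0)=0$ and $\bar Q\ne0$ on some interval $(0,b]$. As in the proof of Lemma 5.5, there are $0<s'<s\le b$ such that $\bar Q(s)\ge4\bar Q(s')$.

Put $x=\bar Q(s')$, $A=\operatorname{supp}x$, $\tau=s-s'$ and $c_0=\min_{[s',s]}|\bar Q|>0$. Apply Proposition 5.6 to the solution on $[s',s]$ with

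$$\varepsilon=\min\{c_0/(2K),\ \min_{k\in A}x_k\}.$$

Let $G_n$ be the event (5.7). It satisfies (5.4) with $B=\emptyset$, and it implies $|Q|\ge nc_0/2$ throughout $[0,n\tau]$.

Use the growth procedure, which now never halts. A time $t\ge W$ belongs to a successful run from some level $i$, and $t-W\le2^{i+1}\tau$. Therefore

$$|Q(t)|\ge2^ic_0/2\ge\frac{c_0}{4\tau}(t-W).$$

The moment bounds are those of Lemma 5.4. ∎

*Proof of Theorem 3.5.* (a) Take an initial distribution $\nu$ that charges every state of $\mathbb Z_+^K$. Run the policy of Theorem 3.3, let $a(t)$ be its action process, and define the total occupation measure

$$\eta(x,a)=E_\nu\int_0^\infty I\{Q(t)=x,\ a(t)=a\}\,dt,\qquad\hat\eta(x)=\sum_a\eta(x,a).$$

Then $\hat\eta(x)>0$ for all $x$, and Theorem 3.3 gives

$$\sum_{|x|\le r}\hat\eta(x)\le E_\nu W+r/c.\tag{5.8}$$

Apply Dynkin's formula to the indicator of $x$ and let $t\to\infty$. Since $P_\nu(Q(t)=x)\to0$, and since only finitely many states lead to $x$, we obtain the balance equation

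$$0=\nu(x)+\sum_{x',a}q(x|x',a)\,\eta(x',a).$$

As in [11], disintegrate by setting $\phi(a|x)=\eta(x,a)/\hat\eta(x)$. Let $q_\phi(x)>0$ be the jump rate and $\Pi$ the jump matrix under $\phi$. The balance equation says that the row vector $g=q_\phi\hat\eta$ satisfies $g=\nu+g\Pi$. Iterating gives $g\ge\sum_{i\ge0}\nu\Pi^i$.

Thus the expected total time at $x$ under $\phi$ is at most $\hat\eta(x)$. By (5.8), $E_x\theta_r\le(E_\nu W+r/c)/\nu(x)$.

Fatou's lemma now gives $\liminf_r\theta_r/r<\infty$ almost surely. On a path with $|Q(t)|/t\to0$ we would have $\theta_r/r\to\infty$. This proves (a).

(b) Uniformize, and use the running cost $(1+|x|)^{-2}$. By (a) and summation by parts, the expected total cost of $\phi$ is finite from every state. A total-cost problem with countably many states, finite action sets and nonnegative costs has a deterministic stationary policy that is optimal from every state ([19]; see also [15, Section 7.3]). Under that policy, the expected total time at each state is finite. ∎

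For Theorem 3.6 we need one more lemma. It refines the monotonicity in arrival rates proved in [4], by serving surplus fluid at the lowest priority. Fix $r>0$, and put $c_k=e^{-kr}$ and $\epsilon=e^r-1$.

**Lemma 5.7.** *Let the routing be acyclic. Let $(\bar Q,\bar T)$ be a fluid solution for $m$ on $[0,\tau]$, with cumulative inflows $F_k(t)=\lambda_kt+\sum_lP_{lk}\mu_l\bar T_l(t)$. Suppose that $x'_k\ge c_k\bar Q_k(0)$ for all $k$. Then there is a fluid solution $(Q',T')$ for $m(r)$ with $Q'(0)=x'$ and*

$$Q'_k(\tau)\ge c_k\big[\bar Q_k(\tau)+\epsilon\min\{\bar Q_k(\tau),F_k(\tau)\}\big]\qquad\text{for all }k.$$

*Proof.* We look for $T'=\bar T+H$ and $Q'_k=c_k\bar Q_k+V_k$. The balance equation for $m(r)$ becomes

$$V_k(t)=V_k(0)+N_k(t)-c_k\mu_kH_k(t),$$

where

$$N_k(t)=(1-c_k)\lambda_kt+\sum_{l<k}P_{lk}\mu_l\big[(c_l-c_k)\bar T_l(t)+c_lH_l(t)\big].$$

We define $H_k$ by induction on $k$. For $k\in C_j$, let $Y^k=\bar Y_j-\sum_{l\in C_j,\,l<k}H_l$ be the capacity not yet used. Let $V_k$ be the one-dimensional Skorokhod reflection at zero of $V_k(0)+N_k-c_k\mu_kY^k$, and write its regulator as $c_k\mu_k(Y^k-H_k)$.

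Since $N_k$ and $Y^k$ are nondecreasing, so are $H_k$ and $Y^k-H_k$. The latter increases only when $V_k=0$. Hence the idle time of station $j$ under $T'$ increases only when $\bar Q_k=V_k=0$ for all $k\in C_j$. So $(Q',T')$ is a fluid solution.

We have $1-c_k\ge\epsilon c_k$, and $c_l-c_k\ge\epsilon c_k$ for $l<k$. So the increments of $N_k$ dominate those of $\epsilon c_kF_k$. Let $s$ be the last zero of $\bar Q_k$ in $[0,\tau]$, or $s=0$ if there is none. On $[s,\tau]$ the function $\bar Y_j$ is constant, and hence so is $H_k$. Therefore

$$V_k(\tau)\ge\epsilon c_k(F_k(\tau)-F_k(s)).$$

The last difference is at least $\bar Q_k(\tau)$ if $\bar Q_k(s)=0$, and equals $F_k(\tau)$ otherwise. ∎

*Proof of Theorem 3.6.* (a) Any weakly stable fluid model has the following property: for each $\zeta>0$ there is $L$ such that all its solutions satisfy

$$|\bar Q(t)|\le\zeta t\qquad\text{whenever }t\ge L|\bar Q(0)|.\tag{5.9}$$

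Otherwise, rescaling and passing to a limit would give a solution that leaves the origin.

By Lemma 5.7, weak stability at $m(r)$ implies weak stability at $m$. The balance equation gives $F_k(t)\ge\alpha_kt-C|\bar Q(t)|$. So by (5.9) we can fix $L>0$ such that every solution for $m$ satisfies $F_k(t)\ge|\bar Q(t)|$ for all $k$ at $t=L|\bar Q(0)|$.

Take a solution for $m$ with $|\bar Q(0)|\le1$. Define

$$t_0=0,\qquad t_{i+1}=t_i+L|\bar Q(t_i)|,\qquad\sigma_i=(1+\epsilon)^i|\bar Q(t_i)|,\qquad t'_i=L\sum_{i'<i}\sigma_{i'}.$$

Apply Lemma 5.7 successively to the pieces on $[t_i,t_{i+1}]$, scaled by $(1+\epsilon)^i$. This produces a solution for $m(r)$ with $|Q'(0)|\le1$ and

$$Q'_k(t'_i)\ge(1+\epsilon)^ic_k\bar Q_k(t_i)\qquad\text{for all }i,k.$$

In particular $|Q'(t'_i)|\ge c_K\sigma_i$.

Now use (5.9) for $m(r)$ with $\zeta=\epsilon c_K/(2L)$. It gives $|Q'(t)|\le\zeta t+C'$ for all $t$, with $C'$ independent of the solution. Hence

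$$\sigma_i\le\frac\epsilon2\sum_{i'<i}\sigma_{i'}+C'',\qquad\text{and so}\qquad\sigma_i\le C''(1+\epsilon/2)^i.$$

Thus $|\bar Q(t_i)|$ decreases to zero at a uniform geometric rate, and $\lim_it_i$ is bounded by a constant. The solution vanishes at that limit and stays at zero by weak stability.

(b) Suppose that the model is stable at $m$. By compactness, for all nearby means, $|\bar Q(0)|\le1$ implies $|\bar Q(t^*)|\le\frac12$. Scaling and iteration show that $|\bar Q(0)|\le\theta$ implies $\bar Q(2\theta t^*)=0$, for every $\theta>0$. So the stability region is open.

The set of $m$ at which the model is not weakly stable is the union over $i\ge1$ of the closed sets on which some solution has $\bar Q(0)=0$ and $|\bar Q(1)|\ge1/i$. Hence the exceptional set is Borel. By (a), it meets each curve $\{m(r):r\in\mathbb R\}$ in at most one point. These curves are parallel lines in the coordinates $\log m_k$, so Fubini's theorem shows that the set is null. ∎

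*Proof of Corollary 3.7.* By (F2) and Theorem 3.5(b), the set $\mathcal S$ contains the fluid stability region and is contained in the weak stability region. Theorem 3.6(b) shows that the former is open and that the two differ by a null set. If $m$ is interior to $\mathcal S$, then $m(r)\in\mathcal S$ for small $r>0$, and Theorem 3.6(a) gives stability at $m$. ∎
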